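\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\|#1\right\|}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Penalty approximation of global injectivity]{A short convergence proof
for the penalty approximation of global injectivity in second-gradient
elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kr\"omer and Valdman that
second-gradient elastic energies with a nonlocal penalty term, and their
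Galerkin approximations, converge to the energy constrained by the
Ciarlet-Ne\v{c}as condition. No uniform determinant bounds or uniform local
invertibility estimates are needed. The lower bound follows from the
persistence of a single interior overlap, and the recovery sequence from the
fact that bi-Lipschitz maps form an open set. An example shows that an
integrability condition which the original proof uses implicitly cannot be
omitted.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Two parts of an elastic body cannot occupy the same place, so a deformation
$y:\Omega\to\RR^d$ of a reference configuration $\Omega\subset\RR^d$ ought to be
injective. In Ball's variational theory \cite{Ba77}, finite energy forces
$\det\nabla y>0$ a.e., but distant parts of the body can still overlap. The
usual remedy is the condition of Ciarlet and Ne\v{c}as \cite{CN87},
\begin{equation}\label{CN}
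  \int_\Omega \det\nabla y\,dx=\abs{y(\Omega)}.
\end{equation}
For computations, one would rather have a penalty term than a constraint.
Mielke and Roub\'{\i}\v{c}ek \cite{MR16} penalized the difference of the two
sides of \eqref{CN}. Kr\"omer and Valdman \cite{KV19} introduced the more
accessible double integral \eqref{penalty} below. Their main theorem states
that, in the presence of a second-gradient term, the penalized and discretized
energies converge to the constrained energy, with no relation required between
the mesh size and the penalty parameters.

The proof in \cite{KV19} works with estimates that are uniform over all
deformations of bounded energy. It extends the determinant bound of Healey and
Kr\"omer \cite{HK09} to truncated energy densities, proves a quantitative inverse
mapping theorem up to the boundary, and bounds the penalty from both sides by
the measure of certain near-contact sets. It then establishes a stability
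property of these sets and uniform continuity of the energies. The later paper
\cite{KV23} has a shorter proof of the two-sided bound for a surface penalty, but
its treatment of second-gradient materials still rests on the first two steps.
Kr\"omer and Reiter \cite{KR23} have a short argument for a different, singular
penalty. They use that its finiteness already implies \eqref{CN}, which is not
true for \eqref{penalty}.

Here we prove the convergence theorem without these uniform estimates. For the
lower bound, we pass to the limit first, by Fatou's lemma. Positivity of the
determinant is then needed for just one map, the limit, and the penalty has to
be estimated just near one pair of interior points. For the recovery sequence,
we use the number
\begin{equation}\label{ell}
  \ell(y):=\inf_{x,\tilde x\in\Omega,\ x\neq\tilde x}
  \frac{\abs{y(\tilde x)-y(x)}}{\abs{\tilde x-x}}.
\end{equation}
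The penalty vanishes once its parameter is below $\ell(y)$, and $\ell$ is
continuous by the triangle inequality. This replaces all upper estimates for
the penalty and takes care of the discretization at the same time.

We retain three ideas from earlier work: a H\"older continuous determinant
cannot vanish at finite energy \cite{HK09}; the penalty is bounded below by
integrating over balls with radius of the order of its parameter \cite{KV19};
and boundary self-contact can be removed by shrinking the domain
\cite{KV19,KV23,KR23}. What we need of them is proved below.

The model is described in Section~\ref{sec:model}. Section~\ref{sec:cn} contains
three elementary lemmas on injectivity. In Section~\ref{sec:main} we prove the
convergence result (Theorem~\ref{thm:main}) and deduce that strong penalties
enforce injectivity before the limit is reached (Corollary~\ref{cor:finite}).
Section~\ref{sec:example} shows why the integrability condition \eqref{W3},
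implicit in \cite{KV19}, has to be stated.

\section{The model and the assumptions}\label{sec:model}

Throughout, $\Omega\subset\RR^d$ is a bounded Lipschitz domain, $\sigma>0$ and
$\beta>0$ are fixed, and
\begin{equation}\label{pqsd}
  p>d,\qquad s>d,\qquad q>\frac{sd}{s-d}.
\end{equation}
We write $X:=W^{2,s}(\Omega;\RR^d)$, with norm $\norm{\cdot}$. Besides the
inverse function theorem and the area formula for $C^1$ maps, we use the
following textbook facts about Lipschitz domains \cite{AF03}.
\begin{itemize}
\item $X$ embeds into $C^{1,\alpha}(\bar\Omega;\RR^d)$ for $\alpha:=1-d/s$, and
compactly into $C^1(\bar\Omega;\RR^d)$. Moreover,
$\Lip(y)\leq C_\Omega\norm{y}$, and restrictions of smooth maps on $\RR^d$ are
dense in $X$.
\item (Cone property.) Each point of $\bar\Omega$ is the vertex of an open
truncated cone of fixed shape contained in $\Omega$.
\item (Segment property.) Each point of $\partial\Omega$ has an open
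neighborhood $U$ and a vector $v$ such that $x+tv\in\Omega$ for all
$x\in U\cap\bar\Omega$ and $0<t<1$.
\end{itemize}

\subsection{The constrained energy}
Let $W:\Omega\times\RR^{d\times d}\to\RR\cup\{+\infty\}$ be a Carath\'eodory
function which is polyconvex, that is, $W(x,F)$ is a convex function of the
minors of $F$ for each $x$. With constants $c_1>0$ and $c_2\geq 0$, suppose that
\begin{equation}\label{W1}
\begin{alignedat}{2}
  W(x,F)&=+\infty &&\quad\text{if }\det F\leq 0,\\
  W(x,F)&\geq c_1\big(\abs{F}^p+(\det F)^{-q}\big)-c_2
  &&\quad\text{if }\det F>0.
\end{alignedat}
\end{equation}
For $y\in X$ put
\[
  E^{el}(y):=\int_\Omega W(x,\nabla y)\,dx,\qquad
  E^{reg}_\sigma(y):=\sigma\int_\Omega\abs{D^2y}^s dx,
\]
and
\[
  E_\sigma(y):=\begin{cases}
  E^{el}(y)+E^{reg}_\sigma(y)&\text{if \eqref{CN} holds},\\
  +\infty&\text{otherwise}.\end{cases}
\]
For the recovery sequence only, we also need that orientation-preserving affine
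maps have finite energy:
\begin{equation}\label{W3}
  W(\cdot,F)\in L^1(\Omega)\quad\text{whenever }\det F>0.
\end{equation}

\subsection{Truncation, penalization and discretization}
For $\eps_1>0$, let $W_{\eps_1}:\Omega\times\RR^{d\times d}\to\RR$ be
Carath\'eodory functions such that, with constants $c_3>0$ and $c_4\geq0$,
\begin{gather}
  c_3\big(\abs{F}^p+\max\{\eps_1,\det F\}^{-q}\big)-c_4
  \leq W_{\eps_1}(x,F)\leq W(x,F)+\eps_1,\label{Weps1}\\
  W_{\eps_1}(x,F)\geq W(x,F)-\eps_1
  \quad\text{if $\abs{F}\leq 1/\eps_1$ and $\det F\geq\eps_1$}.\label{Weps2}
\end{gather}
Set $E^{el}_{\eps_1}(y):=\int_\Omega W_{\eps_1}(x,\nabla y)\,dx$. Given a
continuous, strictly increasing $g:[0,\infty)\to[0,\infty)$ with $g(0)=0$, the
penalty term of \cite{KV19} with parameter $\eps_2>0$ is
\begin{equation}\label{penalty}
  E^{CN}_{\eps_2}(y):=\frac{1}{\eps_2^{\beta+d}}\int_\Omega\int_\Omega
  \Big[g(\abs{\tilde x-x})
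  -g\Big(\frac{\abs{y(\tilde x)-y(x)}}{\eps_2}\Big)\Big]^+d\tilde x\,dx.
\end{equation}
Finally, let $Y_0:=X$, and for $h>0$ let $Y_h\subset X$ be finite dimensional
subspaces with
\begin{equation}\label{galerkin}
  \lim_{h\to0}\dist(y,Y_h)=0\quad\text{for each }y\in X.
\end{equation}
With $\eps=(\eps_1,\eps_2)$ and $h\geq 0$, the approximating energies are
\[
  E^h_{\eps,\sigma}(y):=\begin{cases}
  E^{el}_{\eps_1}(y)+E^{reg}_\sigma(y)+E^{CN}_{\eps_2}(y)&\text{if }y\in Y_h,\\
  +\infty&\text{otherwise}.\end{cases}
\]

\begin{rem}[comparison of the assumptions]
The setting differs from that of the arXiv version of \cite{KV19} in three
places. Two assumptions are weaker: $W_{\eps_1}$ need not be polyconvex, and
\eqref{galerkin} need not be uniform in $y$. The third difference is \eqref{W3}.
It is not listed in \cite{KV19}, but it is presupposed there when $E^{el}$ is
claimed to be uniformly continuous on the sets
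$\{y\in X:\abs{\nabla y}\leq M,\ \det\nabla y\geq\delta\}$. It holds
automatically if $W$ does not depend on $x$, because \eqref{Weps2} makes $W$
finite for $\det F>0$. For general $W$, recovery sequences may fail to exist
without it, see Section~\ref{sec:example}.
\end{rem}

\section{The Ciarlet-Ne\v{c}as condition and the penalty term}\label{sec:cn}

We first recall the classical meaning of \eqref{CN} for local diffeomorphisms,
cf.~\cite{CN87}.

\begin{lem}\label{lem:CN}
Let $y\in C^1(\bar\Omega;\RR^d)$ with $\det\nabla y>0$ in $\Omega$. Then
\eqref{CN} holds if and only if $y$ is injective on $\Omega$.
\end{lem}
\begin{proof}
By the area formula, \eqref{CN} says that the points with at least two preimages
in $\Omega$ form a null set. This set is the union of all $y(U)\cap y(V)$ with
$U,V\subset\Omega$ open and disjoint. It is open by the inverse function
theorem, so it is null exactly if it is empty.
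\end{proof}

\subsection{Where the penalty blows up}
An interior overlap survives small perturbations. We see this by minimizing a
distance, as in a standard proof of the inverse function theorem \cite{Sp65}.

\begin{lem}\label{lem:blowup}
Let $y_k\to y$ in $C^1(\bar\Omega;\RR^d)$ and $\eps_2(k)\to0$. If
$\det\nabla y>0$ in $\Omega$ and $y$ is not injective on $\Omega$, then
$E^{CN}_{\eps_2(k)}(y_k)\to\infty$.
\end{lem}
\begin{proof}
Let $y(a)=y(b)$ with $a\neq b$ in $\Omega$. Choose $0<r\leq\abs{a-b}/5$ so small
that $B_r(a)\cup B_{2r}(b)\subset\Omega$ and $y$ is injective on the closed ball
$B:=\bar B_r(b)$. Then $m:=\min_{\partial B}\abs{y-y(b)}>0$. Let
$A\subset B_r(a)$ be a ball around $a$ on which $\abs{y-y(b)}\leq m/3$. For all
large $k$, we have $\det\nabla y_k>0$ on $B$ and
\[
  \abs{y_k(b)-y_k(x)}<\frac m2<\min_{\partial B}\abs{y_k-y_k(x)}
  \quad\text{for all }x\in A.
\]
Fix such a $k$ with $\eps_2(k)\leq1$, and fix $x\in A$. The function
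$\abs{y_k(\cdot)-y_k(x)}^2$ attains its minimum over $B$ at an interior point
$\xi$. There, $\nabla y_k(\xi)^T(y_k(\xi)-y_k(x))=0$, and so $y_k(\xi)=y_k(x)$.

Let $L\geq1$ be a common bound for all $\abs{\nabla y_k}$. Every $\tilde x$ with
$\abs{\tilde x-\xi}<r\eps_2(k)/L$ lies in $B_{2r}(b)$, and therefore satisfies
\[
  \abs{\tilde x-x}\geq 2r\quad\text{and}\quad
  \abs{y_k(\tilde x)-y_k(x)}\leq r\eps_2(k).
\]
Integrating in \eqref{penalty} first over these $\tilde x$ and then over
$x\in A$, we get
\[
  E^{CN}_{\eps_2(k)}(y_k)\geq
  \eps_2(k)^{-\beta}\abs{A}\abs{B_{r/L}(0)}\big(g(2r)-g(r)\big)\to\infty.
  \qedhere
\]
\end{proof}

\subsection{Where the penalty vanishes}
Recall the definition \eqref{ell} of $\ell$. Since $g$ is increasing,
\begin{equation}\label{zero}
  E^{CN}_{\eps_2}(y)=0\quad\text{if }\ell(y)\geq\eps_2,
\end{equation}
and by the triangle inequality,
\begin{equation}\label{ellcont}
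  \abs{\ell(y)-\ell(z)}\leq\Lip(y-z)\leq C_\Omega\norm{y-z}
  \quad\text{for }y,z\in X.
\end{equation}
An injective map can have $\ell(y)=0$ because of self-contact on
$\partial\Omega$. As in \cite{KV19}, we remove such contact by shrinking the
domain. Shrinking maps are glued together with a partition of unity in
\cite{KR23,KV23}, and a related construction by a flow is given in \cite{BZ17}.
For us it suffices to compose finitely many local shifts.

\begin{lem}\label{lem:dense}
Let $y\in X$ be injective on $\Omega$ with $\det\nabla y>0$ in $\Omega$. Then $y$
belongs to the closure of $\{z\in X:\ell(z)>0\}$ in $X$.
\end{lem}
\begin{proof}
Cover $\partial\Omega$ by sets $U_1,\dots,U_N$ with vectors $v_1,\dots,v_N$ as in
the segment property, and take $\varphi_i\in C_c^\infty(U_i;[0,1])$ with
$\sum_i\varphi_i>0$ on $\partial\Omega$. For $0<t<1$ let
\[
  \Psi_t:=(\id+t\varphi_Nv_N)\circ\dots\circ(\id+t\varphi_1v_1).
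\]
The $i$-th factor fixes $x\in\bar\Omega$ if $\varphi_i(x)=0$, and sends it into
$\Omega$ otherwise. So points of $\Omega$ stay in $\Omega$, and a boundary point
$x$ enters $\Omega$ at the first $i$ with $\varphi_i(x)>0$. Thus
$\Psi_t(\bar\Omega)\subset\Omega$. As $t\to0$, the map $\Psi_t-\id$ tends to zero
uniformly on $\RR^d$ with its derivatives. From now on let $t$ be so small that
$\Lip(\Psi_t-\id)\leq\frac12$. Then $\ell(\Psi_t)\geq\frac12$ and
$\abs{\det\nabla\Psi_t}\geq2^{-d}$.

The inverse $y^{-1}$ is $C^1$ on the open set $y(\Omega)$. Being locally
Lipschitz, it is Lipschitz on the compact subset $y(\Psi_t(\bar\Omega))$, say
with constant $L_t$. Hence $\ell(y\circ\Psi_t)\geq 1/(2L_t)>0$.

It remains to see that $y\circ\Psi_t\to y$ in $X$. The chain rule and a change of
variables give $\norm{u\circ\Psi_t}\leq C\norm{u}$ for $u\in X$, with $C$
independent of $t$. Consequently,
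\[
  \norm{y\circ\Psi_t-y}\leq(C+1)\norm{y-u}+\norm{u\circ\Psi_t-u}.
\]
The last term tends to zero if $u$ is smooth on $\RR^d$, and such $u$ are dense
in $X$.
\end{proof}

\section{Convergence of the energies}\label{sec:main}

The following is the main theorem of \cite{KV19}. In particular, it gives
$\Gamma$-convergence in both the weak and the strong topology of $X$.

\begin{thm}\label{thm:main}
In the setting of Section~\ref{sec:model}, let $\eps_1(k),\eps_2(k)>0$ and
$h(k)\geq0$ be arbitrary sequences tending to zero, and let $y\in X$.
\begin{enumerate}
\item[(i)] If $y_k\rightharpoonup y$ weakly in $X$, then
\[
  \liminf_{k\to\infty}E^{h(k)}_{\eps(k),\sigma}(y_k)\geq E_\sigma(y).
\]
\item[(ii)] If \eqref{W3} holds, there are $y_k\in Y_{h(k)}$ with $y_k\to y$
strongly in $X$ and
\[
  \lim_{k\to\infty}E^{h(k)}_{\eps(k),\sigma}(y_k)=E_\sigma(y).
\]
\end{enumerate}
\end{thm}

The only further ingredient is the observation behind \cite{HK09}, in its
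qualitative form for a single map.

\begin{lem}\label{lem:det}
If $y\in X$ and $E^{el}(y)<\infty$, then $\det\nabla y>0$ on $\bar\Omega$.
\end{lem}
\begin{proof}
The function $J:=\det\nabla y$ is $\alpha$-H\"older continuous on $\bar\Omega$.
By \eqref{W1}, $J>0$ a.e.\ and $J^{-q}\in L^1(\Omega)$. In particular, $J\geq0$
on $\bar\Omega$. If $J(x_0)=0$, then $J(x)^{-q}\geq c\abs{x-x_0}^{-\alpha q}$ with
$c>0$. As $\alpha q\geq d$ by \eqref{pqsd}, this is not integrable over a cone
with vertex $x_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Abbreviate $E_k:=E^{h(k)}_{\eps(k),\sigma}$.

\smallskip\noindent{\bf (i) Lower bound.}
We may assume that the lower limit is finite and, passing to a subsequence, that
it is a limit. By compact embedding, $y_k\to y$ in $C^1(\bar\Omega;\RR^d)$. For
a.e.\ $x$,
\[
  \liminf_{k\to\infty}W_{\eps_1(k)}(x,\nabla y_k(x))\geq W(x,\nabla y(x)).
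\]
Indeed, if $\det\nabla y(x)>0$, this follows from \eqref{Weps2} and the
continuity of $W(x,\cdot)$. Otherwise, the lower bound in \eqref{Weps1} tends to
$+\infty$. Since $W_{\eps_1}\geq-c_4$ and the penalty is nonnegative, Fatou's
lemma and the weak lower semicontinuity of $E^{reg}_\sigma$ yield
\[
  E^{el}(y)+E^{reg}_\sigma(y)\leq\lim_{k\to\infty}E_k(y_k)<\infty.
\]
It remains to check \eqref{CN}. By Lemma~\ref{lem:det}, $\det\nabla y>0$. The
penalties $E^{CN}_{\eps_2(k)}(y_k)\leq E_k(y_k)+c_4\abs{\Omega}$ stay bounded, so
$y$ is injective on $\Omega$ by Lemma~\ref{lem:blowup}. Lemma~\ref{lem:CN} now
gives \eqref{CN}.

\smallskip\noindent{\bf (ii) Recovery sequence.}
By (i), it suffices to find $y_k\in Y_{h(k)}$ with $y_k\to y$ and
$\limsup_k E_k(y_k)\leq E_\sigma(y)$. If $E_\sigma(y)=+\infty$, any sequence
provided by \eqref{galerkin} will do. Otherwise, $\det\nabla y>0$ on $\bar\Omega$
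and $y$ is injective on $\Omega$, by Lemmas~\ref{lem:det} and~\ref{lem:CN}. Let
\[
  Z_k:=\{z\in Y_{h(k)}:\ell(z)\geq\eps_2(k)\}.
\]
Given $z\in X$ with $\ell(z)>0$, take $z_k\in Y_{h(k)}$ with $z_k\to z$. Then
$\ell(z_k)\to\ell(z)$ by \eqref{ellcont}, so $z_k\in Z_k$ for large $k$, and
\[
  \limsup_{k\to\infty}\dist(y,Z_k)\leq\norm{y-z}.
\]
By Lemma~\ref{lem:dense}, the right hand side can be made arbitrarily small.
Hence there are $y_k\to y$ in $X$ with $y_k\in Z_k$ for large $k$. For these $k$,
\eqref{zero} and \eqref{Weps1} give
\[
  E_k(y_k)\leq E^{el}(y_k)+\eps_1(k)\abs{\Omega}+E^{reg}_\sigma(y_k).
\]
As $E^{reg}_\sigma(y_k)\to E^{reg}_\sigma(y)$, we only have to show that
$E^{el}(y_k)\to E^{el}(y)$.

Cover the compact set $\nabla y(\bar\Omega)$ by the interiors of finitely many
closed axis-parallel cubes contained in $\{F\in\RR^{d\times d}:\det F>0\}$, and
let $F_1,\dots,F_n$ be all their vertices. For large $k$, these cubes also cover
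$\nabla y_k(\bar\Omega)$. Minors are affine in each single matrix entry, so
$W(x,\cdot)$ is convex in each entry, and its maximum over a cube is attained at
a vertex. Thus
\[
  -c_2\leq W(x,\nabla y_k(x))\leq\max_{1\leq j\leq n}W(x,F_j).
\]
The right hand side is integrable by \eqref{W3}, and dominated convergence
completes the proof.
\end{proof}

\begin{rem}
Polyconvexity and \eqref{W3} entered only in the last paragraph. Without them,
(ii) still holds at every $y$ at which $E^{el}$ is continuous on $X$. The proof
also covers the borderline exponent $q=sd/(s-d)$. On the other hand, it does not
reproduce the quantitative two-sided estimates for the penalty in \cite{KV19},
which are of independent interest.
\end{rem}

Kr\"omer and Valdman also showed that for $\beta>d$, deformations of bounded
energy are injective already for small positive $\eps$. This can now be deduced
from part (i) by compactness.

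\begin{cor}\label{cor:finite}
Let $\beta>d$ and $K>0$. There is $\bar\eps>0$ such that $\ell(y)\geq\eps_2/2$
whenever $\eps_1,\eps_2\leq\bar\eps$, $h\geq0$ and
$E^h_{\eps,\sigma}(y)\leq K$. In particular, every such $y$ is injective on
$\bar\Omega$.
\end{cor}
\begin{proof}
Otherwise there are $\eps(k)\to0$, maps $y_k$ with
$E^0_{\eps(k),\sigma}(y_k)\leq K$, and points $a_k\neq b_k$ in $\Omega$ with
\begin{equation}\label{close}
  \abs{y_k(b_k)-y_k(a_k)}<\tfrac12\eps_2(k)\abs{b_k-a_k}.
\end{equation}
After subtracting their mean values, the $y_k$ are bounded in $X$ by
\eqref{Weps1} and Poincar\'e's inequality. Extend them to a bounded sequence in
$W^{2,s}(B;\RR^d)$ for an open ball $B\supset\bar\Omega$. Along a subsequence,
$y_k\to y$ weakly in this space and strongly in $C^1(\bar B;\RR^d)$, while
$a_k\to a$, $b_k\to b$ and $(b_k-a_k)/\abs{b_k-a_k}\to\nu$. By
Theorem~\ref{thm:main}\,(i) and Lemma~\ref{lem:det}, $\nabla y(a)$ is invertible.

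If $a=b$, dividing \eqref{close} by $\abs{b_k-a_k}$ leads to $\nabla y(a)\nu=0$,
which is impossible. So $r:=\abs{a-b}/10>0$. Let $L$ be a common Lipschitz
constant of the $y_k$, and let $x,\tilde x\in\Omega$ be within distance
$r\eps_2(k)/(2L)$ of $a_k$ and $b_k$, respectively. For large $k$, we have
$\abs{\tilde x-x}\geq8r$ and $\abs{y_k(\tilde x)-y_k(x)}\leq7r\eps_2(k)$. By the
cone property, these pairs $(x,\tilde x)$ have measure at least
$c\,\eps_2(k)^{2d}$ with $c>0$. Hence
\[
  K+c_4\abs{\Omega}\geq E^{CN}_{\eps_2(k)}(y_k)
  \geq c\,\big(g(8r)-g(7r)\big)\eps_2(k)^{d-\beta}\to\infty,
\]
a contradiction.
\end{proof}

\section{An example concerning integrability}\label{sec:example}

We show that Theorem~\ref{thm:main}\,(ii) is false without \eqref{W3}, even for
$h=0$ and polyconvex $W_{\eps_1}$. Let $d=2$, $\beta>1$,
\[
  \Omega:=(1,2)\times(0,2\pi),\qquad y_0(x):=x_1(\cos x_2,\sin x_2).
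\]
The map $y_0$ bends a strip into a ring whose ends touch. It is injective on
$\Omega$, and $\det\nabla y_0=x_1\geq1$. For a dense sequence $(\xi_j)$ in
$\Omega$, put
\[
  w(x):=\Big(\sum_{j\geq1}2^{-j}\abs{x-\xi_j}^{-1}\Big)^2.
\]
The series is integrable over $\Omega$, so $w$ is finite a.e., and we set $w:=0$
on the exceptional set. However, $w$ is not integrable over any nonempty open
subset of $\Omega$. Define
\[
  W(x,F):=\abs{F}^p+\phi(\det F)+w(x)\abs{F-\nabla y_0(x)},
\]
where $\phi(J):=J^{-q}$ for $J>0$ and $\phi(J):=+\infty$ otherwise. Define
$W_{\eps_1}$ in the same way, with $\phi$ replaced on $(-\infty,\eps_1)$ by its
tangent at $\eps_1$. These are polyconvex Carath\'eodory functions satisfying
\eqref{W1}, \eqref{Weps1} and \eqref{Weps2}, and $E_\sigma(y_0)<\infty$.

If $y\in X$ and $E^{el}_{\eps_1}(y)<\infty$, then the continuous function
$\nabla y-\nabla y_0$ must vanish, so $y-y_0$ is constant. For
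$\eps_2\leq\frac1{10}$, consider the pairs $(x,\tilde x)\in\Omega\times\Omega$
with
\[
  x_2<\eps_2,\qquad \tilde x_2>2\pi-\eps_2,\qquad\abs{\tilde x_1-x_1}<\eps_2.
\]
They have measure at least $\eps_2^3$, and they satisfy $\abs{\tilde x-x}\geq6$
and $\abs{y_0(\tilde x)-y_0(x)}\leq5\eps_2$. Therefore
\[
  \inf_X E^h_{\eps,\sigma}\geq E^{CN}_{\eps_2}(y_0)
  \geq\big(g(6)-g(5)\big)\eps_2^{1-\beta}\to\infty\quad\text{as }\eps_2\to0,
\]
and $y_0$ has no recovery sequence.

\end{document}
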